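\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\toD}{\xrightarrow{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Limit Laws for Empirical Optimal Solutions\\ in Stochastic Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
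Klatt, Munk and Zemel determined the limit law of an optimal solution of a linear program whose right-hand side is estimated from data, allowing both the primal and the dual program to be degenerate. We give a short proof of their result. It rests on the observation that the optimality set is the convex hull of the basic solutions whose bases induce one fixed dual optimal vertex. Under their assumption that different optimal bases have different dual solutions, a single basis remains, so that no analysis of degeneracy is needed. The limit laws then follow from the portmanteau inequality for closed sets. The duality theorem is the only result quoted from linear programming. The argument allows the perturbation to lie in an arbitrary linear subspace and therefore covers two-sample optimal transport as well.
\end{abstract}

\noindent\textbf{\textit{Keywords}} Limit law, Linear programming, Duality, Optimal transport

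\noindent\textbf{\textit{MSC 2020 subject classification}} Primary: 62E20, 90C05, 90C15. Secondary: 90C31

\section{Introduction}

A linear program in standard form is specified by a matrix $A\in\R^{m\times d}$ of rank $m$, a cost vector $c\in\R^d$ and a right-hand side $b\in\R^m$, and reads
\begin{equation}\label{eq:P}\tag{$\mathrm{P}_b$}
\min_{x\in\R^d}\; c^Tx \qquad\text{s.t.}\qquad Ax=b,\quad x\ge 0 .
\end{equation}
In statistical problems $b$ is often known only through an estimator $b_n$. Optimal transport between two sampled distributions on a finite set is the standard example \citep{SM18}. If $r_n(b_n-b)$ converges in distribution to a random vector $G$, one would like to know how an optimal solution $x^\star(b_n)$ of the estimated program fluctuates. The classical asymptotic theory for stochastic programs \citep{DW88,KR93,Sha93} relies on regularity conditions that a degenerate linear program need not satisfy.

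The question was answered by \citet{KMZ20,KMZ22}.\footnote{All statement numbers and all comparisons of proofs refer to the preprint \citep{KMZ20}.} Provided that \eqref{eq:P} has a unique solution $x^\star(b)$, they show that
\begin{equation}\label{eq:intro}
r_n\bigl(x^\star(b_n)-x^\star(b)\bigr)\toD M(G),
\end{equation}
where $M$ is assembled from linear maps on finitely many cones, one for each optimal basis. Their result has two forms. In the general form (their Theorem~3.1), $x^\star(b_n)$ may be one of many optimal solutions, and $M$ involves random weights that record the choice. In the second form (their Theorem~3.2), the optimal bases are assumed to induce pairwise different dual solutions. Then $M$ is deterministic and the law of $G$ is arbitrary.

The original proof has three parts. The optimality set is first represented through bases, by means of two auxiliary pairs of linear programs, the extreme point theorem for polytopes and the termination of the simplex method under an anti-cycling rule (their Lemma~2.3). Next, the events on which given bases are feasible are analysed asymptotically, in preparation for the continuous mapping theorem (their Section~4.1). For the second form, a pivoting argument with several cases shows that the dual optimal basic solutions are nondegenerate (their Lemma~2.6). This gives primal uniqueness (their Proposition~2.5), from which continuity of $M$ is derived.

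The closest later work is that of \citet{LBN23}. Under Slater's condition, their Theorem~3 identifies the limit of the whole rescaled optimality set with the solution set of an auxiliary linear program, a description that is better suited to computation. Their analysis builds on the stability of optimal bases and on Lipschitz continuity of the optimality set in Hausdorff distance, which goes back to \citet{WW69b}. To reach the two forms of \eqref{eq:intro} along this route, one still has to express the limit set through bases, follow the chosen point inside it, and show that it is a singleton when the dual solutions differ. Penalized estimators, which have Gaussian limits, are studied by \citet{LBN25}.

This paper proves both forms of \eqref{eq:intro} under the original assumptions. There are two simplifications. The first is to \emph{fix one dual optimal vertex} $\lambda$ and to use only the bases that induce it. These bases already generate the entire optimality set (Lemma~\ref{lem:one}). This is a stronger statement than the original representation, but it is easier to prove: among the columns whose dual constraint is tight at $\lambda$, every basis is dual feasible, so completing an independent set of columns does the work of the simplex method. It also settles the second form, in which $\lambda$ is induced by only one optimal basis. The third part of the original proof thus disappears. The second simplification is to \emph{test convergence on closed sets}. Only upper bounds on probabilities are then required, and a union bound treats each collection of bases separately. We need no auxiliary program, no pivoting, no notion of dual degeneracy and no continuity theorem for the solution map.

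The individual tools are classical. The proof of Lemma~\ref{lem:one} combines complementary slackness with the support reduction familiar from Carath\'eodory's theorem and from the fundamental theorem of linear programming \citep[Section~2.4]{LY08}. Grouping columns by the dual vertex at which they are tight is the construction of a regular subdivision \citep{ST97,DRS10}, and piecewise linear dependence on the right-hand side goes back to the basis decomposition theorem of \citet{WW69a}. The cones and the weights are those of \citet{KMZ20}, and Lemma~\ref{lem:local} is a deterministic version of the computation in their Section~4.1; compare also \citet[Proposition~2]{LBN23}.

Section~\ref{sec:prelim} fixes notation and assumptions, and Section~\ref{sec:main} states the limit laws. They are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ass} comments on the hypotheses, and Section~\ref{sec:OT} specializes to optimal transport.

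\section{Preliminaries and Assumptions}\label{sec:prelim}

\textbf{Linear programs and duality.}
Write $[d]=\{1,\dots,d\}$, let $\supp x$ be the set of indices of the nonzero entries of $x$, and let $A_I$ consist of the columns of $A$ indexed by $I\subseteq[d]$. For a right-hand side $u\in\R^m$, the set of optimal solutions of $(\mathrm{P}_u)$ is $\OPT(u)$ and the optimal value is $\val(u)$.

A \emph{basis} is a set $I$ of $m$ indices for which $A_I$ is invertible. Its \emph{basic solution} $x(I,u)$ is the unique $x\in\R^d$ with $Ax=u$ and $\supp x\subseteq I$, and depends linearly on $u$. Its \emph{dual solution} $\lambda(I)$ is the unique $\lambda\in\R^m$ with $A_I^T\lambda=c_I$. The basis is \emph{dual feasible} if $A^T\lambda(I)\le c$. Let $I_1,\dots,I_N$ be the dual feasible bases, put $\lambda_k=\lambda(I_k)$, and define
\[
\B(u)\coloneqq\{k\in[N] \mid x(I_k,u)\ge0\}.
\]
We number the bases so that $\B(b)=[K]$. For all $x\in\R^d$ and $k\in[N]$,
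\begin{equation}\label{eq:gap}
c^Tx=\lambda_k^TAx+(c-A^T\lambda_k)^Tx .
\end{equation}
The last term is nonnegative if $x\ge0$ and vanishes if $\supp x\subseteq I_k$. Consequently,
\begin{equation}\label{eq:weak}
k\in\B(u)\quad\Longrightarrow\quad x(I_k,u)\in\OPT(u)\ \text{ and }\ \val(u)=\lambda_k^Tu .
\end{equation}
We use the duality theorem in the following form.

\begin{thm}\label{thm:duality}
If $\OPT(u)\ne\emptyset$, then $\val(u)=\lambda_j^Tu$ for some $j\in[N]$.
\end{thm}

This is strong duality, with the dual optimum taken at a vertex of $\{\lambda\mid A^T\lambda\le c\}$, as is possible because $A$ has rank $m$ \citep[Theorems~2.3, 2.6, 2.7 and~4.4]{BT97}. For the deterministic assumptions we keep the labels of \citet{KMZ20}:
\begin{gather}
\OPT(b)\textit{ consists of a single point }x^\star(b).\label{A2}\tag{\textbf{A2}}\\
\textit{The vectors }\lambda_1,\dots,\lambda_K\textit{ are pairwise different.}\label{A3}\tag{\textbf{A3}}
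\end{gather}
Assume \eqref{A2} and let $S=\supp x^\star(b)$. By \eqref{eq:weak},
\begin{equation}\label{eq:same}
x(I_k,b)=x^\star(b),\quad\text{and hence}\quad S\subseteq I_k,\qquad\text{for all }k\in[K].
\end{equation}
For $k\in[K]$ and $v\in\R^m$ define
\begin{equation}\label{eq:H}
H_k\coloneqq\{v\in\R^m\mid x_i(I_k,v)\ge0\text{ for all }i\in I_k\setminus S\},
\qquad
\kappa(v)\coloneqq\{k\in[K]\mid v\in H_k\}.
\end{equation}
Each $H_k$ is a closed convex cone, cut out by $m-|S|$ half-spaces whose boundaries contain the origin. In particular, $\kappa(tv)=\kappa(v)$ for $t>0$.

\medskip
\noindent\textbf{Stochastic setting.}
Let $b_n$ be random vectors in $\R^m$, let $0<r_n\to\infty$, and put $G_n=r_n(b_n-b)$. We consider the following conditions, where $V$ is a linear subspace of $\R^m$:
\begin{gather}
G_n\toD G.\label{B0}\tag{\textbf{B0}}\\
G_n\toD G,\textit{ all }G_n\textit{ take values in }V,\textit{ and }G\textit{ has a Lebesgue density on }V.\label{B1}\tag{\textbf{B1}}\\
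\PR\bigl(\OPT(b_n)\ne\emptyset\bigr)\to1.\label{B2}\tag{\textbf{B2}}
\end{gather}
The condition called (B1) by \citet{KMZ20} is the case $V=\R^{m_0}\times\{0\}$, in which only the first $m_0$ coordinates of $b$ are estimated. By the portmanteau theorem \citep[Theorem~2.1]{Bil99}, random vectors satisfy $Y_n\toD Y$ if and only if
\begin{equation}\label{eq:port}
\limsup_{n\to\infty}\PR(Y_n\in F)\le\PR(Y\in F)\qquad\text{for every closed set }F.
\end{equation}

\section{Main Results}\label{sec:main}

Let $x^\star(b_n)$ be any random vector that belongs to $\OPT(b_n)$ whenever this set is nonempty. For a nonempty set $\K\subseteq[K]$, let $\Delta_\K$ be the simplex of probability vectors indexed by $\K$, and write
\[
\alpha\otimes x(I_\K,u)\coloneqq\sum_{k\in\K}\alpha_k\,x(I_k,u)\quad(\alpha\in\Delta_\K),
\qquad
H_\K\coloneqq\bigcap_{k\in\K}H_k .
\]
\emph{Weights} for $x^\star(b_n)$ are random vectors $\alpha_n^\K\in\Delta_\K$ such that
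\begin{equation}\label{eq:weights}
x^\star(b_n)=\alpha_n^\K\otimes x(I_\K,b_n)\qquad\text{on the event }\{\B(b_n)=\K\}.
\end{equation}
Under \eqref{A2} they always exist, by Lemma~\ref{lem:one} below (see Section~\ref{sec:ass} for measurability).

\begin{thm}[{\citealp[Theorem~3.1]{KMZ20}}]\label{thm:general}
Assume \eqref{A2}, \eqref{B1} and \eqref{B2}, and suppose that $(\alpha_n^\K,G_n)\toD(\alpha^\K,G)$ for each nonempty $\K\subseteq[K]$. Then, with the cones from \eqref{eq:H},
\[
r_n\bigl(x^\star(b_n)-x^\star(b)\bigr)\toD
M(G)\coloneqq\sum_{\emptyset\ne\K\subseteq[K]}
\one_{G\in H_\K\setminus\bigcup_{k\in[K]\setminus\K}H_k}\;\alpha^\K\otimes x(I_\K,G).
\]
If $x^\star(b)$ is nondegenerate, that is, if $|S|=m$, then $K=1$ and $M(G)=x(I_1,G)$. This is an injective linear function of $G$, and so it is Gaussian whenever $G$ is.
\end{thm}

The indicator attached to $\K$ is that of the event $\{\kappa(G)=\K\}$. These events are disjoint, so the law of $M(G)$ is determined by the laws of the individual pairs $(\alpha^\K,G)$. Since $G\in V$, each $H_k$ may be replaced by $H_k\cap V$. For $V=\R^{m_0}\times\{0\}$ this gives the cones in $\R^{m_0}$ of the original statement.

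Under \eqref{A3}, neither a density nor convergence of the weights is required.

\begin{thm}[{\citealp[Theorem~3.2 and Remark~3.3]{KMZ20}}]\label{thm:distinct}
Assume \eqref{A2}, \eqref{A3}, \eqref{B0} and \eqref{B2}. Then
\[
r_n\bigl(x^\star(b_n)-x^\star(b)\bigr)\toD
M_0(G)\coloneqq\sum_{k=1}^K\one_{G\in H_k\setminus\bigcup_{j<k}H_j}\;x(I_k,G).
\]
If $G$ has a Lebesgue density on $\R^m$, the $k$-th indicator may be replaced by $\one_{G\in H_k}$.
\end{thm}

\section{Proofs for the Main Results}\label{sec:proofs}

Assumption \eqref{A2} is in force throughout this section.

\subsection{Preliminary Steps}

\begin{lem}[One dual vertex suffices]\label{lem:one}
Suppose that $\OPT(u)\ne\emptyset$, and let $j\in[N]$ satisfy $\val(u)=\lambda_j^Tu$. Then
\[
\OPT(u)=\Conv\{x(I_k,u)\mid k\in\B(u),\ \lambda_k=\lambda_j\}.
\]
\end{lem}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq:weak}. For the converse let $T=\{i\in[d]\mid (A^T\lambda_j)_i=c_i\}$. By \eqref{eq:gap}, a feasible point of $(\mathrm{P}_u)$ is optimal if and only if its support lies in $T$. We take $x\in\OPT(u)$ and use induction on the size of its support.

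Suppose that the columns indexed by $\supp x$ are linearly independent, which includes the case $x=0$. As $T\supseteq I_j$, the matrix $A_T$ has rank $m$, so $\supp x$ extends to a basis $I\subseteq T$. Then $x=x(I,u)$ and $\lambda(I)=\lambda_j$. Hence $I=I_k$ for some $k\in\B(u)$ with $\lambda_k=\lambda_j$.

Otherwise there is $h\ne0$ with $Ah=0$ and $\supp h\subseteq\supp x\subseteq T$, and \eqref{eq:gap} gives $c^Th=0$. Neither $h$ nor $-h$ is nonnegative, since adding it to $x^\star(b)$ would give a second point of $\OPT(b)$. We can therefore move from $x$ in each of the directions $h$ and $-h$ until a positive entry first reaches zero. This places $x$ between two points of $\OPT(u)$ with smaller support, and the induction hypothesis applies to both.
\end{proof}

By Theorem~\ref{thm:duality}, an index $j$ as in the lemma exists. Thus $\OPT(u)\ne\emptyset$ implies $\B(u)\ne\emptyset$, and in particular $K\ge1$.

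\begin{lem}\label{lem:local}
There is $\epsilon>0$ such that $\B(b+v)=\kappa(v)$ whenever $\|v\|<\epsilon$.
\end{lem}

\begin{proof}
We have $x(I_k,b+v)=x(I_k,b)+x(I_k,v)$. Choose $\epsilon$ so small that, for $\|v\|<\epsilon$ and all $k\in[N]$, every nonzero entry of $x(I_k,b)$ keeps its sign in this sum. For $k>K$ the sum then has a negative entry. For $k\le K$, by \eqref{eq:same}, its entries are positive on $S$, zero outside $I_k$, and equal to $x_i(I_k,v)$ for $i\in I_k\setminus S$. So it is nonnegative exactly when $v\in H_k$.
\end{proof}

\subsection{Proofs of the Limit Laws}

Put $Z_n=r_n(x^\star(b_n)-x^\star(b))$ and $E_n=\{\OPT(b_n)\ne\emptyset,\ \|b_n-b\|<\epsilon\}$. By \eqref{B0} and \eqref{B2}, $\PR(E_n)\to1$. In both proofs we fix a closed set $F\subseteq\R^d$ and verify \eqref{eq:port}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
On $E_n$, the two lemmas give $\B(b_n)=\kappa(b_n-b)=\kappa(G_n)\ne\emptyset$. Hence \eqref{eq:weights}, \eqref{eq:same} and linearity yield
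\begin{equation}\label{eq:exact}
Z_n=\alpha_n^\K\otimes x(I_\K,G_n)\qquad\text{on }E_n\cap\{\kappa(G_n)=\K\}.
\end{equation}
For nonempty $\K\subseteq[K]$ let
\[
C_\K=\{(\alpha,v)\in\Delta_\K\times V\mid \kappa(v)=\K,\ \alpha\otimes x(I_\K,v)\in F\}.
\]
Consider the finitely many linear forms $v\mapsto x_i(I_k,v)$ on $V$, and let $W\subseteq V$ be the union of the kernels of those that are not identically zero. By \eqref{B1}, $\PR(G\in W)=0$. Every point of $V\setminus W$ has a neighbourhood in $V$ on which the signs of all the forms, and hence $\kappa$, are constant. As $F$ is closed, it follows that $\overline{C_\K}\subseteq C_\K\cup(\Delta_\K\times W)$. Using \eqref{eq:exact} and then \eqref{eq:port}, we obtain
\begin{align*}
\limsup_{n\to\infty}\PR(Z_n\in F)
&\le\sum_\K\limsup_{n\to\infty}\PR\bigl((\alpha_n^\K,G_n)\in\overline{C_\K}\bigr)\\
&\le\sum_\K\PR\bigl((\alpha^\K,G)\in C_\K\bigr)\;\le\;\PR\bigl(M(G)\in F\bigr).
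\end{align*}
The last step holds because the events in the sum are disjoint and each implies $M(G)\in F$. This proves the convergence.

If $|S|=m$, then \eqref{eq:same} forces $I_k=S$ for all $k\in[K]$. So $K=1$, $H_1=\R^m$ and $M(G)=x(I_1,G)$. The map $x(I_1,\cdot)$ is injective because $Ax(I_1,v)=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distinct}]
Let $j\in[K]$ and $v\in H_j$ with $\|v\|<\epsilon$. Lemma~\ref{lem:local} gives $j\in\B(b+v)\subseteq[K]$. By \eqref{eq:weak}, Lemma~\ref{lem:one} applies to $u=b+v$ and this $j$, and by \eqref{A3} the only index in the convex hull is $k=j$. Therefore
\begin{equation}\label{eq:single}
\OPT(b+v)=\{x^\star(b)+x(I_j,v)\}.
\end{equation}
The left-hand side does not involve $j$. So $x(I_j,v)=x(I_k,v)$ for all small $v\in H_j\cap H_k$, and by scaling for all $v\in H_j\cap H_k$. In other words, $M_0(v)=x(I_j,v)$ on the whole of $H_j$.

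The set $C=\bigcup_{j\in[K]}\{v\in H_j\mid x(I_j,v)\in F\}$ is closed. On $E_n$ the two lemmas show that $G_n\in H_j$ for some $j$, and then $Z_n=x(I_j,G_n)$ by \eqref{eq:single}. Hence
\[
\limsup_{n\to\infty}\PR(Z_n\in F)\le\limsup_{n\to\infty}\PR(G_n\in C)\le\PR(G\in C)\le\PR\bigl(M_0(G)\in F\bigr).
\]

Finally, for $j\ne k$ and $v\in H_j\cap H_k$ we have $\lambda_j^Tv=c^Tx(I_j,v)=c^Tx(I_k,v)=\lambda_k^Tv$. By \eqref{A3}, the set $H_j\cap H_k$ thus lies in a hyperplane, which proves the last assertion.
\end{proof}

\begin{rem}
Lemma~\ref{lem:one} with $u=b$ shows that every dual optimal vertex occurs among $\lambda_1,\dots,\lambda_K$. Under \eqref{A3}, the sum defining $M_0$ therefore has exactly one term for each such vertex, as noted by \citet{KMZ20}.
\end{rem}

\section{On the Assumptions}\label{sec:ass}

\textbf{The weights.}
On the event $\{\B(b_n)=\K\}$, the vectors in $\Delta_\K$ that satisfy \eqref{eq:weights} form a compact convex set, which is nonempty by Lemma~\ref{lem:one}. Its element of least Euclidean norm is a measurable choice. Indeed, it is the limit as $\delta\downarrow0$ of the unique minimizer over $\Delta_\K$ of
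\[
\alpha\mapsto\|\alpha\otimes x(I_\K,b_n)-x^\star(b_n)\|^2+\delta\|\alpha\|^2,
\]
and this minimizer is a continuous function of the pair $(b_n,x^\star(b_n))$. Outside the event, $\alpha_n^\K$ may be any random vector in $\Delta_\K$. Theorem~\ref{thm:general} applies to every choice of weights that converges as stated. Its proof uses the convergence of $(\alpha_n^\K,G_n)$ for one $\K$ at a time, so the weights for different $\K$ need not converge jointly.

\medskip
\noindent\textbf{Perturbations in a subspace.}
If $V\ne\R^m$, a half-space in \eqref{eq:H} may contain all of $V$. This is why forms that vanish on $V$ were left out of the definition of $W$. For instance, take
\[
A=\begin{pmatrix}1&0&0\\0&1&-1\end{pmatrix},\qquad b=(1,0)^T,\qquad c=(0,1,1)^T,\qquad V=\R\times\{0\}.
\]
Then $x^\star(b)=(1,0,0)^T$ is unique, and the bases $\{1,2\}$ and $\{1,3\}$ have the dual solutions $(0,\pm1)^T$, so that \eqref{A3} holds. The cones $H_1=\{v_2\ge0\}$ and $H_2=\{v_2\le0\}$ both contain $V$. The example also shows that a density on $V$ alone would not suffice for the last assertion of Theorem~\ref{thm:distinct}.

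\section{Optimal Transport}\label{sec:OT}

Let $p$ and $q$ be strictly positive probability vectors on $L\ge2$ points. The optimal transport problem minimizes a linear cost over the nonnegative $L\times L$ matrices with row sums $p$ and column sums $q$. After removal of the redundant constraint on the last row sum, it has the form \eqref{eq:P} with $m=2L-1$ and $b=(p_\dagger,q)$, where $\dagger$ deletes the last coordinate.

Let $\hat p$ and $\hat q$ be the empirical distributions of two independent i.i.d.\ samples from $p$ and $q$, of sizes $n$ and $n'$ with $n'/(n+n')\to\theta\in(0,1)$. Put $b_n=(\hat p_\dagger,\hat q)$ and $r_n=\sqrt{nn'/(n+n')}$. The central limit theorem gives
\[
G_n\toD G=\bigl(\sqrt\theta\,G^p_\dagger,\ \sqrt{1-\theta}\,G^q\bigr),
\]
where $G^p$ and $G^q$ are independent centred Gaussian vectors with covariance matrices $\diag(p)-pp^T$ and $\diag(q)-qq^T$. This limit has no density on $\R^m$. For that reason \citet[Section~6.2.2 and Appendix~C]{KMZ20} give an additional argument based on the structure of the vertices of transportation polytopes. With \eqref{B1} stated for a general subspace, that argument can be omitted.

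\begin{cor}[Two-sample case]
Suppose that the optimal coupling $\pi^\star$ of $p$ and $q$ is unique, and let $\hat\pi_n$ be a measurable choice of optimal coupling of $\hat p$ and $\hat q$. If its weights converge as in Theorem~\ref{thm:general}, then $r_n(\hat\pi_n-\pi^\star)\toD M(G)$. If \eqref{A3} holds, then $r_n(\hat\pi_n-\pi^\star)\toD M_0(G)$ without any condition on the weights.
\end{cor}

\begin{proof}
The couplings of $\hat p$ and $\hat q$ form a nonempty compact set, so \eqref{B2} holds. Let $U=\{w\in\R^L\mid\sum_iw_i=0\}$ and $V=\R^{L-1}\times U$, so that $G_n\in V$. The number $w^T(\diag(q)-qq^T)w$ is the variance of $w$ under $q$, and it vanishes only for constant $w$. Hence $G^q$ has a density on $U$, and so does $G^p$. Since $\dagger$ maps $U$ isomorphically onto $\R^{L-1}$, the vector $G$ has a density on $V$. Thus \eqref{B1} holds, and Theorems~\ref{thm:general} and~\ref{thm:distinct} apply.
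\end{proof}

The one-sample case, in which $q$ is known, follows in the same way with $r_n=\sqrt n$, $G=(G^p_\dagger,0)$ and $V=\R^{L-1}\times\{0\}$.

\end{document}
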